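\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\td}[1]{\widetilde{#1}}
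\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\incl}{\stackrel{1}{\hookrightarrow}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\uPhi}{\underline{\Phi}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Relative cohomology of arbitrary bi-arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont proved that the Orlik--Solomon bi-complex of a bi-arrangement of hypersurfaces computes its motive, provided that the bi-arrangement is \emph{exact}. We remove this hypothesis by deriving the bi-complex. When intersections are connected we obtain an explicit integral tri-complex, unique up to quasi-isomorphism, which computes the motive using only Gysin and restriction morphisms in codimension one. Without connectedness such a tri-complex need not exist, but we still obtain a spectral sequence with a combinatorial first differential, which is Dupont's in the exact case. We also determine the range of the underived theorem. It holds for all local models if and only if the bi-arrangement is exact, if and only if an explicit module over a polynomial ring is free, if and only if the Orlik--Solomon bi-complex has, stratum by stratum, the dimension of the Orlik--Solomon algebra. This yields a closed formula for the Orlik--Solomon bi-complex of every exact bi-arrangement.
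\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-arrangement} $\B$ in a complex manifold $X$ is an arrangement of hypersurfaces in which each strict stratum $S$ carries a color $\chi(S)\in\{\lambda,\mu\}$. Blowing up the irreducible strata gives a morphism $\pi:\td X\to X$ and a normal crossing divisor in $\td X$, which the colors split into a $\lambda$-part $\td\L$ and a $\mu$-part $\td\M$. The \emph{motive} of $\B$ is
$$H^\bullet(\B)=H^\bullet(\td X\setminus\td\L,\ \td\M\setminus\td\M\cap\td\L).$$
These notions are due to Dupont \cite{D}. Multiple zeta values are among the periods of such groups.

Dupont attached to $\B$ a combinatorial object, the \emph{Orlik--Solomon bi-complex}, and showed that it computes $H^\bullet(\B)$ under a hypothesis called \emph{exactness} \cite[Theorem 1.3]{D}. This hypothesis can fail already for three lines in a plane. He asked for a combinatorial characterization of exactness, and for a presentation of the bi-complex beyond the subclass of tame bi-arrangements \cite[\S1.5]{D}. Informally, our main result is the following.

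\begin{thm}
A derived version of the Orlik--Solomon bi-complex computes the motive of every bi-arrangement.
\end{thm}

We also answer the first question, and the second one for all exact bi-arrangements.

\subsection{From the Orlik--Solomon bi-complex to its derived version}

The Orlik--Solomon bi-complex consists of vector spaces $A^S_{i,j}$, with $i+j=\codim S$, and of differentials $d'$, $d''$ between adjacent strata. It is built by taking a kernel of $d'$ at each stratum of color $\lambda$ and a cokernel of $d''$ at each stratum of color $\mu$. Exactness means that the whole row is acyclic in the first case, and the whole column in the second.

We add a third grading $k$ and a differential $\delta$ that preserves the strata, and we take acyclicity of these rows and columns as a definition. We call such a tri-complex a \emph{derived Orlik--Solomon bi-complex}. Consider the condition
\begin{equation}\tag{C}\label{C}
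\textit{every non-empty intersection of hypersurfaces of $\B$ is connected.}
\end{equation}
It holds for hyperplanes, and it is the standing assumption in the proof given in \cite{D}. Under \eqref{C} we construct a derived Orlik--Solomon bi-complex $\bA(\B)$ over $\Z$, and show that it is unique up to quasi-isomorphism (Theorem \ref{thmexist}). Since \eqref{C} always holds locally, the rational $\delta$-cohomology groups $A^{S,k}_{i,j}$ are defined for every $\B$. They vanish for all $k\neq0$ precisely when $\B$ is exact.

\subsection{The motive of an arbitrary bi-arrangement}

\begin{thm}[see Theorem \ref{main} for a precise statement]\label{intromain}
For every bi-arrangement of hypersurfaces $\B$ in a complex manifold $X$ there is a spectral sequence
$$E_1^{-p,q}=\bigoplus_{\substack{i-j-k=p\\ \codim S=i+j}}H^{q-2i}(S)(-i)\otimes A^{S,k}_{i,j}\;\Longrightarrow\;H^{-p+q}(\B).$$
Its differential $d_1$ is a combination of composites of Gysin and restriction morphisms, with combinatorial coefficients. In the algebraic case it respects mixed Hodge structures, and it degenerates at $E_2$ if $X$ is projective. Under \eqref{C} one may replace the groups $A^{S,k}_{i,j}$ by the terms of $\bA(\B)$; then $d_1=\delta+d'+d''$ and the spectral sequence exists over $\Z$.
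\end{thm}

Condition \eqref{C} cannot be dropped from the last assertion, since $\bA(\B)$ may then fail to exist (Example \ref{exdisconnected}). As an application, we compute the weight-graded pieces of the motive of every projective bi-arrangement of hyperplanes (Theorem \ref{thmproj}).

\subsection{Exact bi-arrangements}\label{introexact}

Exactness is a local property, so let $\B$ be a bi-arrangement of linear hyperplanes in $\C^n$. Let $\OS=\bigoplus_S\OS^S$ be the rational Orlik--Solomon algebra of the underlying arrangement, with one generator $\xi_K$ for each hyperplane $K$. Let $R=\Q[a_K]$ be the polynomial ring with one variable for each hyperplane, and $\m$ the ideal generated by the variables. Put
$$a_T=\sum_{K\supset T}a_K,\qquad \omega_T=\sum_{K\supset T}a_K\xi_K .$$
Let $V\subset\OS\otimes R$ be the $R$-module spanned by the products $\omega_{T_r}\wedge\cdots\wedge\omega_{T_1}$, for $r\geq0$ and flags of strata $T_1\supset\cdots\supset T_r$ with $\codim T_c=c$. We define
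\begin{equation}\label{eqOmega}
\Omega=\{x\in\OS\otimes R\ :\ fx\in V\text{ for some $f\in R$ divisible by no $a_T$ with $\chi(T)=\mu$}\}.
\end{equation}
This module is graded by the polynomial degree, and decomposes as $\bigoplus_S\Omega^S$.

\begin{thm}\label{thmexact}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\B$ is exact.
\item The $R$-module $\Omega$ is free.
\item For every stratum $S$ we have $\sum_{i,j}\dim A^S_{i,j}=\dim\OS^S$.
\item For every stratum $\Sigma$, the motive of the bi-arrangement $\B^{\leq\Sigma}$ of hyperplanes containing $\Sigma$ is the abutment of a spectral sequence of mixed Hodge structures whose page $(E_1,d_1)$ is the underived one of \cite[Theorem 1.3]{D}.
\end{enumerate}
If they hold, then $A^S_{i,j}$ is the part of degree $j$ of $\Omega^S/\m\Omega^S$. The differential $d'$ is induced by that of $\OS$, and the component of $d''$ with target $S$ is induced by $\omega_S\wedge-$.
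\end{thm}

Recall that $\dim\OS^S$ is the absolute value of the M\"obius function at $S$ \cite{OT}. Thus the right-hand side of (c) does not depend on the colors.

\subsection{Perspectives}

As in \cite{D}, we describe the weight-graded pieces of the motive and not the extensions between them. It would be interesting to extract these extensions from $\Omega$. It would also be useful to find combinatorial bases of $\Omega$ when it is free.

\subsection{Connections with other articles}

The closest earlier result is \cite[Theorem 1.3]{D}. We do not use it, and we obtain a new proof of it that needs no Chern class computation on blow-ups. For a single color the spectral sequence goes back to Looijenga \cite{Loo}. It was extended to stratified spaces by Petersen \cite{Pet}, and lifted to motives by Dupont and Juteau \cite{DJ}. The idea of describing motives like $H^\bullet(\B)$ by mixing the extensions $j_*$ and $j_!$ is Goncharov's \cite{Gon}. The complexes of \S\ref{secproof} are in the spirit of the weight complexes of Gillet and Soul\'e \cite{GS}.

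The systems of \S\ref{secderived} are complexes of quivers of the kind studied by Khoroshkin and Varchenko \cite{KV}, who also define direct images of quivers. Our construction of $\bA(\B)$ imitates the \v Cech complex of local cohomology. The module $V$ is the universal version of the complex of flag forms of Schechtman and Varchenko \cite{SV}. The proof of Theorem \ref{thmexact} draws on two known facts about arrangements: the universal Aomoto complex is a free resolution (Eisenbud, Popescu and Yuzvinsky \cite{EPY}), and a hyperplane containing no resonant stratum forces vanishing (Cohen, Dimca and Orlik \cite{CDO}; see \cite{Xie} for a recent refinement).

\subsection{Conventions and notations}

\begin{enumerate}
\item \emph{(Strata)} The manifold $X$ is connected. The hypersurfaces of $\B$ are smooth, connected and finite in number, and they are linear in a suitable chart around each point. A stratum is a connected component of an intersection of hypersurfaces, and it is \emph{strict} if it is not $X$. We assume that there are finitely many strata. We write $S\incl T$ for an inclusion of codimension one, and $S^\circ$ for the complement in $S$ of the smaller strata.
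\item \emph{(Local models)} A \emph{ball at $\Sigma$} is a small ball, in a linearizing chart, centered at a point of $\Sigma^\circ$. It meets only the strata that contain $\Sigma$, and defines a bi-arrangement of hyperplanes $\B^{\leq\Sigma}$. A strict stratum $\Sigma$ is \emph{irreducible} if the underlying arrangement of $\B^{\leq\Sigma}$ is not a product of two non-empty arrangements.
\item \emph{(Colors)} Colorings satisfy the K\"unneth condition of \cite[Definition 2.1]{D}. It implies that each strict stratum has the color of at least one of its irreducible factors.
\item \emph{(Coefficients)} Cohomology has rational coefficients unless we say otherwise. The \emph{algebraic case} is that of divisors in a smooth complex variety. Tate twists matter only in that case.
\end{enumerate}

\subsection{Outline of the paper}

We construct the derived Orlik--Solomon bi-complex in \S\ref{secderived} and state the main theorem in \S\ref{secmain}. We apply it to projective bi-arrangements in \S\ref{secproj}, and prove Theorem \ref{thmexact} in \S\ref{secexact}. The main theorem is proved in \S\ref{secproof}, independently of \S\ref{secproj} and \S\ref{secexact}. Two appendices contain standard facts from sheaf theory and commutative algebra.

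\section{The derived Orlik--Solomon bi-complex}\label{secderived}

\subsection{Systems}

Let $\kk$ be a commutative ring with an element $a_K$ for each hypersurface $K$, and put $a_\Sigma=\sum_{K\supset\Sigma}a_K$. Outside \S\ref{secexact} we only need $\kk=\Z$ or $\Q$, and $a=0$.

\begin{defi}
An \emph{$a$-system} $P$ consists of a finitely generated graded $\kk$-module $P^S=\bigoplus_{k\in\Z}P^{S,k}$ for each stratum $S$, with an endomorphism $\delta$ of degree $1$, and of maps of degree $0$
$$d'_{S,T}:P^S\to P^T,\qquad d''_{S,T}:P^T\to P^S\qquad(S\incl T).$$
We require that for every stratum $\Sigma$, the operator $d=\delta+d'+d''$ on $P^{\leq\Sigma}=\bigoplus_{S\supset\Sigma}P^S$ satisfy $d^2=a_\Sigma$.

A \emph{system} is a $0$-system of free modules with decompositions $P^{S,k}=\bigoplus P^{S,k}_{i,j}$, over $i,j\geq0$ with $i+j=\codim S$, for which $\delta$, $d'$, $d''$ have bidegrees $(0,0)$, $(-1,0)$, $(0,1)$.
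\end{defi}

By homogeneity, the condition $d^2=a_\Sigma$ says that $\delta,d',d''$ have square zero, that $\delta$ anticommutes with $d'$ and $d''$, and that
\begin{equation}\label{eqhomotopy}
d'd''+d''d'=a_\Sigma\quad\text{on }P^{\leq\Sigma}.
\end{equation}
The \emph{row} of $P$ at $\Sigma$ is the complex $(P^{\leq\Sigma},\delta+d')$, and its \emph{column} is $(P^{\leq\Sigma},\delta+d'')$. If $\Sigma$ has codimension $c$ in $S$, we place $P^{S,k}$ in degree $k+c$ of the row and in degree $k-c$ of the column.

Morphisms preserve the strata and the gradings, and commute with $\delta,d',d''$. Shifts (of the degree $k$) and cones are given by the usual formulas for $d$. We say that $P$ is \emph{acyclic at $S$} if $(P^S,\delta)$ is acyclic. A morphism is a \emph{quasi-isomorphism at $S$} if its cone is acyclic at $S$, and a \emph{quasi-isomorphism} if this holds for all $S$. If the $P^S$ are free, transposition defines a dual $P^\vee$. Duality changes the sign of $k$ and exchanges $d'$ with $d''$, rows with columns, and $i$ with $j$.

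\begin{lem}\label{lemdevissage}
Let $f$ be a quasi-isomorphism at every stratum $T\supsetneq\Sigma$. Then $f$ is a quasi-isomorphism at $\Sigma$ if and only if it induces one on the rows at $\Sigma$, and if and only if it induces one on the columns at $\Sigma$.
\end{lem}

\begin{proof}
Filter the rows and the columns by the codimension of the strata.
\end{proof}

\begin{defi}
A \emph{derived Orlik--Solomon bi-complex} of $\B$ is a system $P$ over $\Z$ such that
\begin{enumerate}[--]
\item the cohomology of $(P^X,\delta)$ is $\Z$, in degree $0$;
\item the row of $P$ at every stratum of color $\lambda$ is acyclic;
\item the column of $P$ at every stratum of color $\mu$ is acyclic.
\end{enumerate}
\end{defi}

Let us restate the definitions of \cite[\S2.3]{D} in this language, after multiplying $d''$ by $(-1)^i$. The Orlik--Solomon bi-complex $A$ is the unique system over $\Q$, concentrated in degree $k=0$ and with $A^X=\Q$, whose rows at $\lambda$-strata have no cohomology in degrees $0,1$ and whose columns at $\mu$-strata have no cohomology in degrees $0,-1$. These conditions determine each $A^\Sigma$ as a kernel or a cokernel. A strict stratum is \emph{exact} if the row or column in question is acyclic, and $\B$ is exact if all its strict strata are.

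\subsection{Localization along a hypersurface}

Let $P$ be an $a$-system and $K$ a hypersurface of $\B$. We set
$$P(*K)^S=P^S\quad\text{if }S\not\subset K,\qquad\qquad P(*K)^Y=\bigoplus_{Y\incl S,\ S\not\subset K}e\,P^S\quad\text{if }Y\subset K.$$
Here $e$ is a symbol of degree $k=0$ and, for systems, of bidegree $(1,0)$. Between strata that are not contained in $K$ we keep the maps of $P$.

To define the other maps, let $\Sigma\subset K$. Write $P^{\leq\Sigma}=P^\circ\oplus P^\dagger$, where $P^\dagger$ collects the strata contained in $K$, and write the components of $d$ as
$$d^\circ:P^\circ\to P^\circ,\qquad\alpha:P^\circ\to P^\dagger,\qquad\beta:P^\dagger\to P^\circ,\qquad d^\dagger:P^\dagger\to P^\dagger.$$
If $S\supset\Sigma$ and $S\not\subset K$, then exactly one component $Y$ of $S\cap K$ contains $\Sigma$. Hence $P(*K)^{\leq\Sigma}=P^\circ\oplus eP^\circ$. For $x\in P^\circ$ and $y\in P^\dagger$ we put
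\begin{equation}\label{eqloc}
d(x)=d^\circ x+e\,\beta\alpha x,\qquad d(ex)=x-e\,d^\circ x,\qquad u(x)=x,\qquad u(y)=e\,\beta y .
\end{equation}
If $x\in P^S$, then $\alpha x=d''_{Y,S}x$ and $e\,\beta\alpha x\in P(*K)^Y$. Thus $d$ only connects equal or adjacent strata, it has the required degrees, and its component between two strata does not depend on $\Sigma$.

\begin{lem}\label{lemloc}
Formulas \eqref{eqloc} define an $a$-system $P(*K)$ and a natural morphism $u:P\to P(*K)$. The functor $P\mapsto P(*K)$ commutes with shifts and cones. Furthermore:
\begin{enumerate}
\item $u$ is an isomorphism at the strata not contained in $K$;
\item the row of $P(*K)$ at any stratum contained in $K$ is acyclic;
\item if $P$ is acyclic at all strata containing $\Sigma$, then so is $P(*K)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation $d^2=a_\Sigma$ in $P$ gives $\beta\alpha=a_\Sigma-(d^\circ)^2$ and $d^\circ\beta+\beta d^\dagger=0$. In particular $\beta\alpha$ commutes with $d^\circ$, so that
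$$d^2(x)=((d^\circ)^2+\beta\alpha)x=a_\Sigma x,\qquad d^2(ex)=e(\beta\alpha+(d^\circ)^2)x=a_\Sigma ex.$$
Clearly $du(x)=ud(x)$, and $du(y)=\beta y-e\,d^\circ\beta y=\beta y+e\,\beta d^\dagger y=ud(y)$. The compatibility with shifts and cones is obtained by changing the sign of $e$ on the shifted summand. Point (1) is clear. For (2), a contracting homotopy is $x\mapsto ex$, $ex\mapsto0$. For (3), the complex $(P(*K)^Y,\delta)$ is a direct sum of complexes $(P^S,-\delta)$ with $S\supset Y$.
\end{proof}

We put $\Gamma_KP=\Cone(u)[-1]$. It comes with a natural morphism to $P$.

\begin{lem}\label{lemcech}
Let $Z=K_1\cap\cdots\cap K_m$ and $\Gamma=\Gamma_{K_1}\cdots\Gamma_{K_m}$.
\begin{enumerate}
\item $\Gamma P$ is acyclic at every stratum not contained in $Z$.
\item $\Gamma P\to P$ induces a quasi-isomorphism on the rows at every stratum contained in $Z$.
\item If $P$ is acyclic at all $T\supset\Sigma$ with $T\not\subset Z$, then $\Gamma P\to P$ is a quasi-isomorphism at $\Sigma$.
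\end{enumerate}
\end{lem}

\begin{proof}
If $S\not\subset K_s$, then any $\Gamma_{K_s}Q$ is acyclic at all strata containing $S$. This property is preserved by the other $\Gamma_K$, by Lemma \ref{lemloc}(3), which proves (1). Point (2) follows from Lemma \ref{lemloc}(2). Point (3) follows from (1), (2) and Lemma \ref{lemdevissage}, by induction on $\codim\Sigma$.
\end{proof}

\subsection{Existence and uniqueness}

For the rest of the article we number the strata $Z_0=X,Z_1,\ldots,Z_N$ so that the codimension is non-decreasing.

Assume \eqref{C}, and write each strict stratum $Z$ as an intersection $K_1\cap\cdots\cap K_m$. For a system $P$ we define
$$\Phi_ZP=\begin{cases}\Cone(\Gamma_{K_1}\cdots\Gamma_{K_m}P\to P)&\text{if }\chi(Z)=\lambda,\\ \Cone(\Gamma_{K_1}\cdots\Gamma_{K_m}P^\vee\to P^\vee)^\vee&\text{if }\chi(Z)=\mu.\end{cases}$$
There is a natural morphism $P\to\Phi_ZP$ in the first case and $\Phi_ZP\to P$ in the second. Lemma \ref{lemcech} gives:
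\begin{enumerate}[(i)]
\item this morphism is a quasi-isomorphism at the strata not contained in $Z$;
\item the row (if $\chi(Z)=\lambda$) or the column (if $\chi(Z)=\mu$) of $\Phi_ZP$ at $Z$ is acyclic;
\item if $P$ is acyclic at all $T\supset\Sigma$ with $T\not\subset Z$, then $\Phi_ZP$ is acyclic at $\Sigma$.
\end{enumerate}
Let $\mathbf 1$ be the system equal to $\Z$ at $X$, in degree $0$, and to zero at the strict strata.

\begin{thm}\label{thmexist}
Under \eqref{C}, the system
$$\bA(\B)=\Phi_{Z_N}\cdots\Phi_{Z_1}(\mathbf 1)$$
is a derived Orlik--Solomon bi-complex of $\B$. Any other one is related to it by a chain of quasi-isomorphisms.
\end{thm}

\begin{proof}
The condition at $Z_s$ holds after the $s$-th step, by (ii). If $t>s$, no stratum containing $Z_s$ is contained in $Z_t$. So the later steps preserve this condition, by (i). They preserve the condition at $X$ for the same reason.

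For uniqueness put $\Psi_s=\Phi_{Z_N}\cdots\Phi_{Z_{s+1}}$. If $Q$ is acyclic at $Z_0,\ldots,Z_s$, then $\Phi_{Z_{s+1}}Q$ is acyclic at $Z_0,\ldots,Z_{s+1}$ by (iii), and by induction $\Psi_sQ$ is acyclic everywhere. Taking cones, we see that $\Psi_s$ turns a morphism which is a quasi-isomorphism at $Z_0,\ldots,Z_s$ into a quasi-isomorphism.

Let $P$ be a derived Orlik--Solomon bi-complex. The morphism between $P$ and $\Phi_{Z_s}P$ is a quasi-isomorphism at $Z_0,\ldots,Z_{s-1}$ by (i), and at $Z_s$ by (ii) and Lemma \ref{lemdevissage}. Hence $\Psi_sP$ and $\Psi_{s-1}P$ are quasi-isomorphic, and $P=\Psi_NP$ is related to $\Psi_0P$. Let $P_{0,\bullet}\subset P$ be the subsystem where $i=0$. It has $P^X$, placed at $X$, as a quotient. We get morphisms $P\leftarrow P_{0,\bullet}\to P^X\leftarrow\mathbf 1$ that are quasi-isomorphisms at $X$. Applying $\Psi_0$ relates $\Psi_0P$ to $\bA(\B)$.
\end{proof}

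\subsection{Comparison with the Orlik--Solomon bi-complex}

\begin{defi}
For an arbitrary bi-arrangement $\B$ and a stratum $S$ of codimension $i+j$, we set
$$A^{S,k}_{i,j}=H^k\big(\bA(\B^{\leq S})^S_{i,j}\otimes\Q,\ \delta\big),\qquad A^{S,k}=\bigoplus_{i,j}A^{S,k}_{i,j}.$$
\end{defi}

By Theorem \ref{thmexist}, these groups only depend on the colored poset of the strata containing $S$. They are the rational cohomology at $S$ of any derived Orlik--Solomon bi-complex of $\B$, or of $\B^{\leq\Sigma}$ for $\Sigma\subset S$.

\begin{prop}\label{propcompare}
Let $\Sigma$ be a strict stratum such that all strict strata $T\supsetneq\Sigma$ are exact. Then $A^{\Sigma,0}=A^\Sigma$. If $\chi(\Sigma)=\lambda$, then $A^{\Sigma,k}$ vanishes for $k<0$, and for $k>0$ it is the cohomology in degree $k+1$ of the row of $A$ at $\Sigma$. The case $\chi(\Sigma)=\mu$ is dual.

Consequently $\B$ is exact if and only if $A^{S,k}=0$ for all $S$ and all $k\neq0$. In that case $H^0(\bA(\B^{\leq S})\otimes\Q,\delta)$ is the Orlik--Solomon bi-complex of $\B^{\leq S}$.
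\end{prop}

\begin{proof}
Let $P=\bA(\B^{\leq\Sigma})\otimes\Q$ and $\chi(\Sigma)=\lambda$. By induction on the codimension, the $\delta$-cohomology of $P$ on the strata $T\supsetneq\Sigma$ is concentrated in degree $0$ and agrees with $A$. So the subcomplex $\bigoplus_{T\supsetneq\Sigma}P^T$ of the row has the cohomology of $(\bigoplus_{T\supsetneq\Sigma}A^T,d')$, a complex in degrees $\geq1$. Since the row is acyclic, $d'$ identifies $H^k(P^\Sigma)$ with the cohomology of this complex in degree $k+1$. For $k=0$ this is the kernel that defines $A^\Sigma$.
\end{proof}

\subsection{The role of connectedness}

\begin{ex}\label{exdisconnected}
In $X=\C^3\setminus\{(0,0,0),(0,0,-1)\}$, let $L_1,L_2,L_3$ be the zero sets of
$$f_1=x,\qquad f_2=x-y(y-1),\qquad f_3=x-yz.$$
Their common intersection is the disjoint union of the curve $Z=\{x=y=0\}$ and the point $O=(0,1,0)$. They cross normally outside $Z$. Near $Z$ we have $f_3=(1-v)f_1+vf_2$ with $v=z/(y-1)\neq0,1$, so they form an arrangement, in which $Z$ is irreducible. Give $Z$ the color $\mu$ and all other strict strata the color $\lambda$. We claim that there is no derived Orlik--Solomon bi-complex.

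Suppose that $P$ is one, tensored with $\Q$. By Proposition \ref{propcompare}, the $\delta$-cohomology of $P^{\leq O}$ is the exterior algebra on $\xi_1,\xi_2,\xi_3$. Choose a cocycle in $P^O$ representing $\xi_1\xi_2\xi_3$, and apply the maps $d'$ along a maximal chain from $O$ to $X$. We get a cocycle $w\in P^X$ with non-zero class. The poset of strata containing $O$ is Boolean and $d'^2=0$, so $w$ is independent of the chain up to sign. Thus $w$ lies in the image of $d'_{L_s,X}$ for $s=1,2,3$. Equation \eqref{eqhomotopy} at $L_s$ gives $d''_{L_s,X}d'_{L_s,X}=0$. Hence $w$ is a cocycle in the column at $Z$. It is not a coboundary, since $P^X$ is a quotient of that column. This contradicts $\chi(Z)=\mu$.
\end{ex}

\section{The geometric complex and the main theorem}\label{secmain}

\subsection{The geometric complex of a system}

Let $\DD$ be the bounded derived category of sheaves of $\kk$-modules on $X$, with $\kk=\Z$ or $\Q$. In the algebraic case, $\DD$ may also be the bounded derived category of mixed Hodge modules \cite{Sai}, with $\kk=\Q$. We write $\kk_S$ for the direct image in $\DD$ of the constant object on a stratum $S$, and $\kk_S\tw i=\kk_S(-i)[-2i]$. Thus $H^q(X,\kk_S\tw i)=H^{q-2i}(S,\kk)(-i)$. Let $\PP\subset\DD$ be the full additive subcategory of finite direct sums of such objects.

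An inclusion $S\incl T$ gives a Gysin morphism and a restriction morphism
$$g_{S,T}:\kk_S\tw i\to\kk_T\tw{i-1},\qquad\rho_{S,T}:\kk_T\tw i\to\kk_S\tw i.$$
A \emph{path} of length $\ell$ is a composable sequence of $\ell$ such morphisms. It acts by their composite. If we attach the index $j=\codim S-i$ to $\kk_S\tw i$, then a path of length $\ell$ increases $j-i$ by $\ell$.

\begin{defi}
For a system $P$, let $|P|$ be the graded object of $\PP$ given by
$$|P|^m=\bigoplus_S\ \bigoplus_{k-i+j=m}\kk_S\tw i\otimes P^{S,k}_{i,j},$$
with the endomorphism $\mathrm{id}\otimes\delta+\sum g_{S,T}\otimes d'_{S,T}+\sum\rho_{S,T}\otimes d''_{S,T}$ of degree $1$. We say that $P$ is \emph{realizable} if this endomorphism has square zero. Its \emph{geometric complex} of index $q$ is then
$${}^{(q)}D_p(P)=H^q(X,|P|^{-p})=\bigoplus_S\ \bigoplus_{i-j-k=p}H^{q-2i}(S,\kk)(-i)\otimes P^{S,k}_{i,j}.$$
\end{defi}

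For $P=A$, these groups and maps form the page $(E_1,d_1)$ of \cite[Theorem 1.3]{D}, which we call the \emph{underived page}.

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\B$ be any bi-arrangement of hypersurfaces in a complex manifold $X$.
\begin{enumerate}
\item There is a spectral sequence
$$E_1^{-p,q}=\bigoplus_S\ \bigoplus_{i-j-k=p}H^{q-2i}(S)(-i)\otimes A^{S,k}_{i,j}\;\Longrightarrow\;H^{-p+q}(\B).$$
The component of $d_1$ from $(S,i,j,k)$ to $(S',i',j',k')$ vanishes if $k'>k$. Otherwise it is a sum $\sum_\gamma\gamma\otimes c_\gamma$ over the paths $\gamma$ of length $k-k'+1$, where the linear maps $c_\gamma$ are computed from the colored poset of strata. If $\B$ is exact, then $(E_1,d_1)$ is the underived page.
\item Under \eqref{C}, the system $\bA(\B)$ is realizable, and for $\kk=\Z$ or $\Q$ there is a spectral sequence
$$E_1^{-p,q}={}^{(q)}D_p(\bA(\B))\;\Longrightarrow\;H^{-p+q}(\B,\kk),$$
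where $d_1$ is the differential of the geometric complex. For $\kk=\Q$ it agrees with that of (1) from $E_2$ on.
\item In the algebraic case, with rational coefficients, these are spectral sequences of mixed Hodge structures.
\item If moreover $X$ is projective, they degenerate at $E_2$, and $E_2^{-p,q}\cong\gr^W_qH^{-p+q}(\B)$.
\end{enumerate}
\end{thm}

\section{Application to projective bi-arrangements}\label{secproj}

Let $\B$ be a bi-arrangement of hyperplanes in $\P^n(\C)$. For $0\leq l\leq n$, let ${}^{(l)}\bA_\bullet$ be the sum of the terms $\bA(\B)^{S,k}_{i,j}\otimes\Q$ with $i\leq l$ and $j\leq n-l$. We grade it by $i-j-k$, and give it the differential induced by $\delta+d'+d''$. The next statement extends \cite[Theorem 1.4]{D} to all colorings.

\begin{thm}\label{thmproj}
The weights of $H^r(\B)$ lie in $\{0,2,\ldots,2n\}$, and
$$\gr^W_{2l}H^r(\B)\cong H_{2l-r}({}^{(l)}\bA_\bullet)(-l).$$
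\end{thm}

\begin{proof}
A stratum $S$ of codimension $i+j$ is a projective space of dimension $n-i-j$. So $H^{q-2i}(S)(-i)$ is $\Q(-l)$ if $q=2l$, $i\leq l$ and $j\leq n-l$, and it is zero otherwise. Gysin and restriction morphisms between the non-zero groups are identities. We conclude by Theorem \ref{main}(2) and (4).
\end{proof}

\begin{ex}
Take three lines of color $\lambda$ in $\P^2(\C)$ through a point $Z$ of color $\mu$. Proposition \ref{propcompare} gives $A^{Z,0}_{1,1}=\Q^3$ and $A^{Z,-1}_{0,2}=\Q$, and nothing else at $Z$. For $l=0$ the complex is a direct summand of the column at $Z$, so it is acyclic. For $l=1$ it reduces to an injection $\Q^3\to\Q\oplus\Q^3$, and for $l=2$ to a surjection $\Q^3\to\Q$. The non-zero groups are therefore $H^2(\B)=\Q(-1)$ and $H^3(\B)=\Q(-2)^2$. This agrees with the geometry: we have a $\P^1$-bundle over a line minus three points, relative to a section. The underived page lacks the term $A^{Z,-1}_{0,2}$, and would wrongly give $H^0(\B)=\Q$.
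\end{ex}

\section{Characterization of exact bi-arrangements}\label{secexact}

In this section $\B$ is a bi-arrangement of linear hyperplanes in $X=\C^n$, and we prove Theorem \ref{thmexact}. Let $\partial$ be the derivation of $\OS$ with $\partial\xi_K=1$. The complexes $(\OS^{\leq\Sigma},\partial)$ are acyclic for strict $\Sigma$. Together with $\OS^X=\Q$, this property determines $(\OS,\partial)$, since it exhibits each $\OS^\Sigma$ as a kernel \cite[\S2.1]{D}.

\subsection{A vanishing lemma}

For a stratum $T$, let $1_T$ be the indicator function of the set of hyperplanes that contain $T$.

\begin{lem}\label{lemvanish}
Let $\A$ be an arrangement of hyperplanes whose smallest stratum $\Sigma$ is irreducible. Let $P$ be an $a$-system over a field $\kappa$ of characteristic zero, concentrated in degree $k=0$, with $\dim P^X=1$. Call a stratum $T$ \emph{resonant} if $a_T=0$. Let $W\subset\Q^\A$ be the span of the $1_T$ for resonant $T$, and put $h=\dim W$. Then the row of $P$ at $\Sigma$ has no cohomology in degrees $\geq\max(h,2)$.
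\end{lem}

\begin{proof}
The row of an $a$-system at a non-resonant stratum $T$ is contracted by $d''/a_T$. So we may assume that $\Sigma$ is resonant.

\emph{Step 1: degrees $>h$.} Choose a set $\{K_1,\ldots,K_m\}\subset\A$, minimal for inclusion, such that $\Sigma$ is the only resonant stratum in $K_1\cap\cdots\cap K_m$. By minimality, for each $s$ there is a resonant stratum $T_s$ contained in the $K_t$ for $t\neq s$, but not in $K_s$. Let $E_s$ be the set of hyperplanes that do not contain $T_s$. Its indicator function $w_s=1_\Sigma-1_{T_s}$ belongs to $W$, and $E_s\cap\{K_1,\ldots,K_m\}=\{K_s\}$. So the $w_s$ are independent and $m\leq h$.

Let $Q=\Gamma_{K_1}\cdots\Gamma_{K_m}P$. By Lemma \ref{lemcech}, the row of $Q$ at a stratum $T\neq\Sigma$ is acyclic, because $T$ is either non-resonant or not contained in $K_1\cap\cdots\cap K_m$. By Lemma \ref{lemdevissage} and induction, $Q$ is acyclic at all $T\neq\Sigma$. Hence $(Q^\Sigma,\delta)$ is quasi-isomorphic to the row of $Q$ at $\Sigma$, and so to that of $P$. It lives in degrees $0,\ldots,m$. It remains to prove that $H^m(Q^\Sigma)=0$ when $m=h\geq2$.

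\emph{Step 2: the top degree as a cokernel.} Now the $w_s$ form a basis of $W$, and $w=\sum_sw(K_s)w_s$ for all $w\in W$. Taking $w=1_\Sigma$ shows that the $E_s$ partition $\A$. Taking $w=1_T$ shows that the set of hyperplanes containing a resonant stratum $T$ is the union of the $E_s$ with $T\subset K_s$. Put $Y_s=\bigcap_{K\in E_s}K$.

The $a$-system $Q$ is the total complex of a cube of iterated localizations of $P$. Let $P'$ be the localization along all the $K_t$, and $P_s$ the one that omits $K_s$. Then $H^m(Q^\Sigma)$ is the quotient of $P'^\Sigma$ by the images of morphisms $f_s:P_s\to P'$ that are isomorphisms at $X$.

By Lemma \ref{lemloc}, localization along $K$ makes the rows at strata in $K$ acyclic and does not change the other rows. Hence the rows of $P'$ at all strict strata are acyclic, and we may identify $(P',d')$ with $(\OS\otimes\kappa,\partial)$. Likewise, the row of $P_s$ at a strict stratum $T$ is acyclic unless $1_T=w_s$. With Lemma \ref{lemdevissage}, this has two consequences.
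\begin{enumerate}[--]
\item The morphism $f_s$ is an isomorphism at every stratum $T\not\subset Y_s$.
\item For $K\notin E_s$, the morphisms $u:P_s\to P_s(*K)$ and $u:P'\to P'(*K)$ are isomorphisms.
\end{enumerate}
Let $K\notin E_s$ and $x\in P'^T$ with $T\not\subset K$. We have $\partial(\xi_Kx)=x-\xi_K\partial x$, and the last term lives on strata contained in $K$. Therefore $u(\xi_Kx)=ex$. If $x=f_s(x')$, naturality of $u$ gives $\xi_Kx=f_s(u^{-1}(ex'))$. Thus the image of $f_s$ is stable under multiplication by the $\xi_K$ with $K\notin E_s$.

\emph{Step 3: surjectivity.} The space $P'^\Sigma$ is spanned by the monomials $\xi_I$, for independent subsets $I\subset\A$ of cardinality $\codim\Sigma$. Since $\Sigma$ is irreducible and $m\geq2$, we have
$$\sum_s\codim Y_s>\codim\Sigma=\sum_s|I\cap E_s|.$$
So for some $s$, the intersection of the hyperplanes of $I\cap E_s$ is not contained in $Y_s$. By Step 2 the image of $f_s$ contains $\xi_{I\cap E_s}$, and then it contains $\xi_I$.
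\end{proof}

\subsection{The module $\Omega$}

We use the notation of \S\ref{introexact}. The module $\OS\otimes R$ is an $a$-system over $R$, concentrated in degree $k=0$, with $d'=\partial$ and $d''_{S,T}(x)=\omega_S\wedge x$. Indeed, $d''$ acts on $\OS^{\leq\Sigma}\otimes R$ as multiplication by $\omega_\Sigma$, and $\partial\omega_\Sigma=a_\Sigma$. In particular
\begin{equation}\label{eqtop}
a_\Sigma x=d''d'x\qquad\text{for }x\in\OS^\Sigma\otimes R,
\end{equation}
where the right-hand side is computed in $\OS^{\leq\Sigma}\otimes R$.

By definition, $V^X=R$ and $V^S=\sum_Td''_{S,T}V^T$. By induction on the codimension, \eqref{eqhomotopy} shows that $V$ is stable under $d'$, and \eqref{eqtop} shows that $V^S$ has rank $\dim\OS^S$. It follows that $\Omega$ is also a sub-$a$-system of full rank. Its reduction $\overline\Omega=\Omega/\m\Omega$ is a $0$-system over $\Q$, in which $d'$ preserves the polynomial degree $j$ and $d''$ raises it by one.

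\begin{prop}\label{propOmega}
Let $\Sigma$ be a strict stratum such that all strict strata $T\supsetneq\Sigma$ are exact.
\begin{enumerate}
\item If $\Sigma$ is exact, then $\Omega^\Sigma$ is free and $\overline\Omega^{\leq\Sigma}\cong A^{\leq\Sigma}$. In particular $\dim A^\Sigma=\dim\OS^\Sigma$.
\item If $\Omega^\Sigma$ is free, or if $\dim A^\Sigma=\dim\OS^\Sigma$, then $\Sigma$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $r=\codim\Sigma$. On the strata $T\supsetneq\Sigma$, the modules $\Omega^T$ are then free and $\overline\Omega$ agrees with $A$. For $k\geq0$ let $F_k$ be the sum of the $\Omega^T$ with $T\supset\Sigma$ and $\codim T=r-1-k$. Define a chain complex of graded free modules by
$$C_\bullet=(F_\bullet,d'')\quad\text{if }\chi(\Sigma)=\mu,\qquad\qquad C_\bullet=(F_\bullet,d')^\vee\quad\text{if }\chi(\Sigma)=\lambda,$$
and put $M=H_0(C)$. Then $M/\m M$ is $A^\Sigma$ or its dual, and $\Sigma$ is exact if and only if $H_k(C/\m C)=0$ for all $k>0$. Over the fraction field of $R$, the row and the column of $\Omega$ at $\Sigma$ are acyclic by \eqref{eqhomotopy}. So $M$ has rank $\dim\OS^\Sigma$. We first compare $M$ with $\Omega^\Sigma$.

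\emph{If $\chi(\Sigma)=\lambda$, then $d'$ identifies $\Omega^\Sigma$ with $M^\vee=\ker(F_0\to F_1)$.} Indeed, an element of this kernel is $d'x$ for a unique $x\in\OS^\Sigma\otimes R$. By \eqref{eqtop} we have $a_\Sigma x\in\Omega$. Since no $a_T$ with $\chi(T)=\mu$ divides $a_\Sigma$, we get $x\in\Omega$.

\emph{If $\chi(\Sigma)=\mu$ and $M$ is reflexive, then $d''$ identifies $M$ with $\Omega^\Sigma$.} Both modules are torsion-free of the same rank, and $M$ is the intersection of its localizations at the primes $\p$ of height one. So it suffices to prove surjectivity at these primes. For $\p\neq(a_\Sigma)$ it follows from \eqref{eqtop}. For $\p=(a_\Sigma)$ we have $\Omega_\p=V_\p$ by \eqref{eqOmega}, and $V^\Sigma\subset d''F_0$.

(1) If $\Sigma$ is exact, the graded Nakayama lemma shows that $C$ is the direct sum of a contractible complex and of the free module $M$ in degree $0$. So $\Omega^\Sigma$ is free, and $\overline\Omega^\Sigma$ is the kernel or cokernel that defines $A^\Sigma$.

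(2) A reducible stratum whose irreducible factors are exact is exact, by the K\"unneth formula \cite[Proposition 2.18 and proof of Corollary 2.19]{D}. So we assume that $\Sigma$ is irreducible. Let $\p$ be a prime of $R$, with residue field $\kappa$. Apply Lemma \ref{lemvanish} to $\Omega^{\leq\Sigma}\otimes\kappa$ if $\chi(\Sigma)=\lambda$, and to its dual if $\chi(\Sigma)=\mu$. For $k\geq1$, the cohomology of the row in degree $k+1$ is dual to $H_k(C\otimes\kappa)$. Moreover $h\leq\hgt\p$, because $\p$ contains $h$ independent linear forms. Hence
$$H_k(C\otimes\kappa)=0\qquad\text{for }k>\max(0,\hgt\p-2).$$
By Lemma \ref{lemalgebra}, $C$ is a resolution of $M$ and $M$ is reflexive. If $\Omega^\Sigma$ is free, the comparison above shows that $M$ is free. If $\dim A^\Sigma=\dim\OS^\Sigma$, then the graded module $M$ is generated by as many elements as its rank, so it is again free. In both cases $H_k(C/\m C)=\mathrm{Tor}^R_k(M,\Q)=0$ for $k>0$.
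\end{proof}

\subsection{Proof of Theorem \ref{thmexact}}

The equivalence of (a), (b) and (c), and the formula for $A$, follow from Proposition \ref{propOmega} by induction on the codimension. Theorem \ref{main} shows that (a) implies (d).

Assume (d), and let $\Sigma$ be a stratum of codimension $r\geq1$ such that all strict strata $T\supsetneq\Sigma$ are exact. The strata are contractible, so only the terms with $q=2i$ contribute to the geometric complexes, and the Gysin morphisms act by zero. These terms are pure of weight $q$. Hence the spectral sequence of (d) and that of Theorem \ref{main}(2) both degenerate at $E_2$. It follows that the columns at $\Sigma$ of $A$ and of $P=\bA(\B^{\leq\Sigma})\otimes\Q$ have cohomology of the same dimension in each degree $k$, namely $\dim H^{r+k}(\B^{\leq\Sigma})$.

If $\chi(\Sigma)=\mu$, the column of $P$ is acyclic, so $\Sigma$ is exact. Let $\chi(\Sigma)=\lambda$. The column of $A$ lives in degrees $\leq0$, so that of $P$ has no cohomology in positive degrees. Its quotient by the subcomplex $P^\Sigma$ has cohomology only in negative degrees, by Proposition \ref{propcompare}. Therefore $A^{\Sigma,k}=0$ for $k>0$, and $\Sigma$ is exact by the same proposition. \qed

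\begin{ex}
Take three lines in $\C^2$, and give the origin $Z$ the color $\lambda$. Then $\partial$ identifies $\Omega^Z$ with the module of triples $(x_K)\in R^3$ of sum zero such that $a_K$ divides $x_K$ whenever $\chi(K)=\mu$. If some line has color $\lambda$, we can solve for its coordinate, and $\Omega^Z$ is free. With exactly one line of color $\mu$, a basis has degrees $0$ and $1$, which gives $A^Z_{2,0}=A^Z_{1,1}=\Q$. If all three lines have color $\mu$, we get the module of relations between the three variables. It has rank two and needs three generators, so $\B$ is not exact.
\end{ex}

\section{Proof of the main theorem}\label{secproof}

For a closed analytic (or algebraic) subset $\iota:Z\hookrightarrow X$, consider the functors $\uG_Z=\iota_*\iota^!$ and $\uL_Z=\iota_*\iota^*$ on $\DD$, with the counit $\varepsilon:\uG_Z\to\mathrm{id}$ and the unit $\eta:\mathrm{id}\to\uL_Z$. All functors are derived. For a strict stratum $Z$ we put
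\begin{equation}\label{eqPhi}
\uPhi_Z=\Cone(\uG_Z\to\mathrm{id})\quad\text{if }\chi(Z)=\lambda,\qquad\quad\uPhi_Z=\Cone(\mathrm{id}\to\uL_Z)[-1]\quad\text{if }\chi(Z)=\mu.
\end{equation}
On $\DD$ these functors are $j_*j^*$ and $j_!j^*$, where $j$ is the inclusion of $X\setminus Z$.

\subsection{The motive as an iterated extension}

\begin{prop}\label{propsheaf}
The object $\G=\uPhi_{Z_N}\cdots\uPhi_{Z_1}\kk_X$ satisfies $H^\bullet(X,\G)\cong H^\bullet(\B,\kk)$.
\end{prop}

\begin{proof}
Let $\F$ be obtained from the constant object on $\td X\setminus(\td\L\cup\td\M)$ by applying $j_!$ across $\td\M$ and $j_*$ across $\td\L$. Its cohomology is the motive. Locally $\F$ is an external product, so the order of the two extensions is irrelevant (see \cite[Appendix A]{D}). Hence $\uG_Y\F=0$ for closed $Y\subset\td\L$, and $\uL_Y\F=0$ for closed $Y\subset\td\M$.

Let $Z$ be a strict stratum, and work over a ball at $Z$. Choose an irreducible factor $Z'$ of $Z$ with $\chi(Z')=\chi(Z)$. It is a minimal irreducible stratum. Since $\td X$ does not depend on the order in which minimal irreducible strata are blown up \cite[Remark 3.8]{D}, we may begin with $Z'$; this step is trivial if $Z'$ is a hypersurface. No later center lies in the resulting divisor \cite[Lemma 3.5]{D}. So $\pi^{-1}(Z')$ is a boundary component of color $\chi(Z)$, and it contains $\pi^{-1}(Z)$. By proper base change, near $Z^\circ$ we have $\uG_Z\pi_*\F=0$ if $\chi(Z)=\lambda$, and $\uL_Z\pi_*\F=0$ if $\chi(Z)=\mu$.

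Put $U_s=X\setminus\bigcup_{t>s}Z_t$, so that $U_s\setminus U_{s-1}=Z_s^\circ$. We have shown that the restriction of $\pi_*\F$ to $U_s$ is obtained from its restriction to $U_{s-1}$ by $j_*$ or $j_!$, according to the color of $Z_s$. The same holds for $\G$ by construction. Both objects are constant on $U_0$, so $\G\cong\pi_*\F$.
\end{proof}

\subsection{The spectral sequence}

By Lemma \ref{lemrules}, the functors $\uG_K$ and $\uL_K$ preserve $\PP$. If $Z$ is a component of $K_1\cap\cdots\cap K_m$, then $\uG_Z$ is the direct summand of $\uG_{K_1}\cdots\uG_{K_m}$ supported on $Z$, and likewise for $\uL_Z$. So these functors preserve $\PP$ too.

We can therefore also read \eqref{eqPhi} as an operation on bounded complexes in the additive category $\PP$: apply $\uG_Z$ or $\uL_Z$ termwise and take the mapping cone. This operation preserves homotopy equivalences. Let $\CC(\B)$ be the complex obtained by applying it for $Z_1,\ldots,Z_N$ in turn, starting from $\kk_X$ in degree $0$.

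\begin{prop}\label{propss}
Let $\CC$ be a bounded complex in $\PP$ that is homotopy equivalent to $\CC(\B)$. There is a spectral sequence
$$E_1^{m,q}=H^q(X,\CC^m)\;\Longrightarrow\;H^{m+q}(\B,\kk)$$
in which $d_1$ is induced by the differential of $\CC$. From $E_2$ on, it does not depend on $\CC$.
\end{prop}

\begin{proof}
We work in the derived $\infty$-category whose homotopy category is $\DD$, where cones are functorial. The functors $\uG_Z$ and $\uL_Z$, with $\varepsilon$ and $\eta$, are defined there, being given by the adjoints of the inclusion of the objects supported on $Z$.

To an object $G$ with a finite decreasing filtration $F$, attach the complex $C(G)$ in $\DD$ with terms $(\gr_F^mG)[m]$ and with the connecting morphisms as differential. Filter $\uPhi_ZG$ by
$$\Cone(\uG_ZF^{m+1}G\to F^mG)\qquad\text{or}\qquad\Cone(F^mG\to\uL_ZF^{m-1}G)[-1],$$
according to the color of $Z$. Because of the shift of index, $\varepsilon$ and $\eta$ vanish on the graded pieces and appear in the connecting morphisms. That is, $C(\uPhi_ZG)=\uPhi_ZC(G)$. Starting from the trivial filtration of $\kk_X$, we obtain a finite filtration of $\G$ with $C(\G)=\CC(\B)$. By Proposition \ref{propsheaf}, its spectral sequence settles the case $\CC=\CC(\B)$. In general, the homotopy equivalence identifies the cohomology of $H^q(X,\CC)$ with the $E_2$ page, so $H^q(X,\CC)$ can serve as the first page.
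\end{proof}

It remains to simplify $\CC(\B)$ up to homotopy.

\subsection{The case of connected intersections}

\begin{lem}\label{lemkey}
If a system $P$ is realizable, then so is $P(*K)$. Moreover there is a homotopy equivalence
$$\Cone(\uG_K|P|\to|P|)\longrightarrow|P(*K)|$$
whose restriction to $|P|$ is $|u|$.
\end{lem}

\begin{proof}
Write $|P|=C^\circ\oplus C^\dagger$, where $C^\dagger$ collects the strata contained in $K$. Denote the components of the differential by $d^\circ,\alpha,\beta,d^\dagger$ as before. We identify $\uG_KC^\dagger$ with $C^\dagger$ through $\varepsilon$. The cone is $C^\circ\oplus C^\dagger\oplus e\uG_KC^\circ\oplus eC^\dagger$, where $e$ marks the shifted summands. In element notation, its differential on them is $d(ez)=\varepsilon z-e\,\uG_K(d)z$.

For $y$ in $C^\dagger$ we have
$$d(ey)=y-e\,\uG_K(\beta)y-e\,d^\dagger y.$$
So $eC^\dagger\oplus d(eC^\dagger)$ is a contractible subcomplex, and it is termwise a direct summand. The projection onto the quotient is therefore a homotopy equivalence. This quotient is $C^\circ\oplus e\uG_KC^\circ$, and $y$ maps to $e\,\uG_K(\beta)y$. Its differential is
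\begin{equation}\label{eqquot}
d(x)=d^\circ x+e\,\uG_K(\beta)\alpha x,\qquad d(ez)=\varepsilon z-e\,\uG_K(d^\circ)z.
\end{equation}

We now use Lemma \ref{lemrules}. By its first point, $e\uG_KC^\circ$ is the part of $|P(*K)|$ indexed by the strata in $K$, and $\varepsilon$ is a sum of Gysin morphisms. By its second point, $\uG_K(d^\circ)$ is obtained from $d^\circ$ by intersecting all strata with $K$. Finally, $\beta$ has components $g_{Y,S}\otimes d'_{Y,S}$, so $\uG_K(\beta)$ has components $\mathrm{id}\otimes d'_{Y,S}$ by its third point. Thus \eqref{eqquot} is the endomorphism of $|P(*K)|$ defined by \eqref{eqloc}, and the projection restricts to $|u|$.
\end{proof}

\begin{prop}\label{propconnected}
Under \eqref{C}, the system $\bA(\B)$ is realizable and $|\bA(\B)|$ is homotopy equivalent to $\CC(\B)$.
\end{prop}

\begin{proof}
Let $P$ be realizable. The construction $P\mapsto|P|$ commutes with shifts and cones. So Lemma \ref{lemkey} shows that $\Gamma_KP$ is realizable, and gives a homotopy equivalence $|\Gamma_KP|\simeq\uG_K|P|$ that commutes up to homotopy with the morphisms to $|P|$. By iteration and naturality of $\varepsilon$, the same holds for $\Gamma_{K_1}\cdots\Gamma_{K_m}$ and $\uG_Z$ when $Z=K_1\cap\cdots\cap K_m$. Hence $\Phi_ZP$ is realizable and $|\Phi_ZP|\simeq\uPhi_Z|P|$ if $\chi(Z)=\lambda$.

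The rules of Lemma \ref{lemrules} are unchanged if we reverse the arrows and exchange $\uG$ with $\uL$, $g$ with $\rho$, and $i$ with $j$. So the same argument in the opposite category of $\PP$, applied to $P^\vee$, treats the case $\chi(Z)=\mu$. We conclude by induction, starting from $|\mathbf 1|=\kk_X$.
\end{proof}

With Proposition \ref{propss}, this gives the spectral sequence of Theorem \ref{main}(2).

\subsection{The general case}

We now take $\kk=\Q$, drop \eqref{C}, and prove Theorem \ref{main}(1).

\subsubsection{Elimination of the scalar entries}

Lemma \ref{lemrules} expresses $\varepsilon$, $\eta$, and the image of any path under $\uG_K$ or $\uL_K$, as matrices of paths. These rules, and the selection of the summands supported on a stratum, only involve the poset of strata. Hence the differential of $\CC(\B)$ is a matrix of linear combinations of paths, which can be computed from the colored poset.

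An entry between two copies of the same $\Q_S\tw i$ only involves the path of length $0$, so it is a scalar $c$. If $c\neq0$, Gaussian elimination removes these two summands without changing the homotopy type. It subtracts from the remaining entries terms $bc^{-1}b'$, where $b$ and $b'$ are entries, and these terms are again combinations of paths. After finitely many steps we reach a complex $\CC^{\min}\simeq\CC(\B)$ whose differential only involves paths of positive length. Its multiplicities and coefficients are computed from the colored poset. In particular they are the same for sheaves and for mixed Hodge modules, and we may identify them using sheaves.

\subsubsection{The multiplicities}

Restrict to a ball at a stratum $\Sigma$, where \eqref{C} holds. The functors $\uPhi_Z$ with $Z\not\supset\Sigma$ become the identity. So Proposition \ref{propconnected} gives
\begin{equation}\label{eqball}
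\CC^{\min}\simeq|\bA(\B^{\leq\Sigma})\otimes\Q|\qquad\text{on the ball.}
\end{equation}
On the ball we have
$$\Hom(\Q_S\tw i,\Q_{S'}\tw{i'})=H^{2(i-i')}_{S\cap S'}(S').$$
This group is zero unless $i-i'$ is the codimension of $S\cap S'$ in $S'$. In that case it is $\Q$, and $j'-j$ is the codimension of $S\cap S'$ in $S$. Thus \emph{a non-zero morphism between two distinct objects $\Q_S\tw i$ strictly increases $j-i$}.

It follows that taking the multiplicity space of $\Q_S\tw i$ is an additive functor on $\PP$. On $\CC^{\min}$ it gives a complex with zero differential. Applying it to \eqref{eqball}, we find that the multiplicity space of $\Q_\Sigma\tw i$ in degree $k-i+j$ of $\CC^{\min}$ is $A^{\Sigma,k}_{i,j}$. A path occurring in the differential from $(S,i,j,k)$ to $(S',i',j',k')$ has length $(j'-i')-(j-i)=k-k'+1$. Proposition \ref{propss}, applied to $\CC^{\min}$, now gives the required spectral sequence. Under \eqref{C} it also gives the agreement with the spectral sequence of point (2).

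\subsubsection{The exact case}

If $\B$ is exact, only $k=0$ occurs, so all paths have length one. Then $\CC^{\min}=|P|$ for a collection $P$ of vector spaces and maps $d',d''$. We have to show that $P$ is the Orlik--Solomon bi-complex. Its defining conditions can be checked on each $P^{\leq\Sigma}$, so we work on a ball at $\Sigma$.

Put $Q=\bA(\B^{\leq\Sigma})\otimes\Q$. Truncation with respect to $\delta$ gives quasi-isomorphisms of systems
$$Q\hookleftarrow\tau_{\leq0}Q\twoheadrightarrow A^{\leq\Sigma},$$
by Proposition \ref{propcompare}. They are termwise split, so all three systems are realizable. They induce homotopy equivalences, because the filtration by $j-i$ of the realization of each cone has contractible graded pieces. So \eqref{eqball} gives a homotopy equivalence $|P^{\leq\Sigma}|\to|A^{\leq\Sigma}|$. It preserves the degree, which is $j-i$, so it consists of maps between multiplicity spaces. These maps are isomorphisms, since neither differential has scalar entries. They commute with $d'$ and $d''$, since $g_{S,T}$ and $\rho_{S,T}$ are non-zero morphisms on the ball. This completes the proof of point (1).

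\subsection{Mixed Hodge structures}

In the algebraic case we take for $\DD$ the derived category of mixed Hodge modules. Proposition \ref{propss} then gives spectral sequences of mixed Hodge structures, which proves (3). If $X$ is projective, all strata are smooth and projective, so $E_1^{-p,q}$ is pure of weight $q$. The differentials $d_r$ with $r\geq2$ change $q$ and therefore vanish. The graded pieces $E_2^{-p,q}$ of a given cohomology group are pure of distinct weights, so they are its weight-graded pieces. This proves (4). \qed

\appendix

\section{Gysin and restriction morphisms}

If $S\not\subset K$, then $S\cap K$ is a disjoint union, possibly empty, of strata of codimension one in $S$. We extend the notations $\kk_S$, $g$ and $\rho$ to such unions by summing over the components.

\begin{lem}\label{lemrules}
Let $K$ be a hypersurface of $\B$.
\begin{enumerate}
\item If $S\subset K$, then $\varepsilon$ and $\eta$ are isomorphisms on $\kk_S\tw i$. If $S\not\subset K$, then
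$$\uG_K\kk_S\tw i=\kk_{S\cap K}\tw{i+1},\qquad\uL_K\kk_S\tw i=\kk_{S\cap K}\tw i,\qquad\varepsilon=g_{S\cap K,S},\qquad\eta=\rho_{S\cap K,S}.$$
\item If $S\incl T$ and $S\not\subset K$, then both $\uG_K$ and $\uL_K$ send $g_{S,T}$ to $g_{S\cap K,T\cap K}$ and $\rho_{S,T}$ to $\rho_{S\cap K,T\cap K}$.
\item If $S\incl T$, $S\subset K$ and $T\not\subset K$, then $\uG_K(g_{S,T})$ is the inclusion of the summand indexed by $S$, and $\uL_K(\rho_{S,T})$ is the projection onto it. Moreover
$$\uG_K(\rho_{S,T})=\rho_{S,T}\,g_{T\cap K,T},\qquad\uL_K(g_{S,T})=\rho_{T\cap K,T}\,g_{S,T}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) follows from base change and from the purity isomorphism that defines the Gysin morphism. By adjunction, $\uG_K(f)$ is characterized by $\varepsilon\circ\uG_K(f)=f\circ\varepsilon$, and $\uL_K(f)$ by $\uL_K(f)\circ\eta=\eta\circ f$. This gives (3). It reduces (2) to the transitivity of $g$ and of $\rho$, and to the identity
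$$\rho_{S,T}\,g_{S',T}=g_{S\cap S',S}\,\rho_{S\cap S',S'}$$
for transverse smooth hypersurfaces $S,S'$ of $T$. By adjunction, both sides are determined by elements of $H^2_{S\cap S'}(S)(1)$. They are equal because the Thom class of $S'$ in $T$ restricts to that of $S\cap S'$ in $S$.
\end{proof}

\section{A lemma of commutative algebra}

\begin{lem}\label{lemalgebra}
Let $R$ be a polynomial ring over a field, and $C$ a bounded chain complex of finitely generated free $R$-modules in degrees $\geq0$. Assume that for every prime $\p$, with residue field $\kappa(\p)$, we have $H_k(C\otimes\kappa(\p))=0$ for $k>\max(0,\hgt\p-2)$. Then $H_k(C)=0$ for $k>0$, and $H_0(C)$ is reflexive.
\end{lem}

\begin{proof}
The complex $C_\p$ is homotopy equivalent to a minimal complex of free modules, whose length is at most $\max(0,\hgt\p-2)$ by assumption. The acyclicity lemma of Peskine and Szpiro \cite{PS} states that a finite free complex over a noetherian local ring, of length at most the depth of the ring, has no higher homology if this homology has finite length. Applied at a minimal prime of the support of $\bigoplus_{k>0}H_k(C)$, it shows that this support is empty.

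So $H_0(C)_\p$ has projective dimension at most $\max(0,\hgt\p-2)$. It is free if $\hgt\p\leq2$, and otherwise it has depth at least $2$ by the Auslander--Buchsbaum formula. These two properties imply that $H_0(C)$ is reflexive \cite[Proposition 1.4.1]{BH}.
\end{proof}

\end{document}
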